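\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\cD}{{\cal D}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\Large\bf Complete classification of order indices and\\
entanglement production for correlation matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A many-body state has one order index for each of its correlation matrices. We find
all sequences of indices that can occur in the thermodynamic limit for normalized local
observables of quantum or classical lattice systems. A sequence occurs if and only if
it satisfies an explicit list of linear inequalities, and every such sequence is
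realized by translation-invariant states of Ising spins. This determines the exact
relation between the order indices and the growth rates of entanglement production.
For the norm taken over disentangled functions, a complete classification is given for
commuting observables and for the reduced density matrices of lattice bosons.
\end{abstract}

\section{Introduction}

Order in a many-body system shows itself in the growth of the largest eigenvalues of
its density matrices and correlation matrices with the system size \cite{PO,Yang}. The
growth exponents, called order indices, were introduced for density matrices in Refs.
\cite{CY,CYbook} and for general matrices in Ref. \cite{Y02}. There is one index for
each order of the matrix, so that a type of order is specified by an infinite sequence
of numbers. The same eigenvalues enter the measure of entanglement production
\cite{Y03a,Y03b}.

Both notions are surveyed by Yukalov \cite{Y20}. That review gives an upper bound for
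each index separately and evaluates the indices for a number of models. From
mean-field examples it concludes that more order is usually accompanied by less
entanglement production. Further mean-field models are treated in Ref. \cite{YY}. The
known results valid for all states are of two kinds. There are bounds for a single
order, such as the bound for fermions \cite{Yang,Bell}, whose leading constant has
recently been found \cite{Reuvers}. There are also particular inequalities between
different orders, such as $\|\hat\rho_2\|\geq\|\hat\rho_1\|^2-\|\hat\rho_1\|$ for
bosons \cite{Yang}. To our knowledge, it has not been determined which sequences of
indices are possible.

The aim of the present paper is to answer this question for the correlation matrices of
local observables, in all orders at once, and to deduce the exact relation between order
and entanglement production. No approximation and no assumption on the state are used.
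The closest mathematical results are the descriptions of all growth exponents of scalar
moments \cite{BRSVY} and of path counts in graphs \cite{BR}, known as tropicalizations.
As in those works, we prove inequalities and then combine extremal examples. Here the
objects are norms of matrices of growing dimension, which requires different
inequalities and different examples.

Throughout the paper, $u\lesssim v$ means that $u\leq Cv$ for large $N$, with $C$
independent of the system size $N$, and $u\asymp v$ means $u\lesssim v\lesssim u$. In
Secs. 3 to 6 the constants are also independent of the state.

\section{Order indices}

For a semipositive operator $\hat C$ on a product of $n$ Hilbert spaces, the order index
and the measure of entanglement production are \cite{Y20}
\be\label{def}
\om(\hat C)=\frac{\log\|\hat C\|}{\log\Tr\hat C}\;,\qquad
\ep(\hat C)=\log\frac{\|\hat C\|}{\|\hat C^\otimes\|}\;,\qquad
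\hat C^\otimes=\frac{\bigotimes_{r=1}^n\hat C^{(r)}}{(\Tr\hat C)^{n-1}}\;.
\ee
Here $\hat C^{(r)}$ is the partial trace over all factors except the $r$-th, and
$\|\cdot\|$ is the operator norm.

One can also use the norm $\|\hat C\|_\cD$, in which the quadratic form of $\hat C$ is
maximized only over disentangled unit vectors $\vp_1\otimes\dots\otimes\vp_n$
\cite{Y03b}. The two norms can grow with different exponents. We work with the operator
norm and return to $\|\cdot\|_\cD$ in Sec. 10.

\section{Correlation matrices}

Consider $N$ sites $x$, each carrying $m$ Hermitian operators $A_{x\alpha}$. Operators
at different sites commute, while those at one site need not. We assume the
normalization
\be\label{norm}
a\leq\sum_{\alpha=1}^m A_{x\alpha}^2\leq1\;,
\ee
with $m$ and $a>0$ independent of $N$. After rescaling, this covers the three components
of any spin, a single component of spin one-half, classical unit vectors, and the
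deviation of a bounded occupation number from a noninteger mean density.

Write $i=(x,\alpha)$. In an arbitrary state $\langle\cdot\rangle$, the correlation matrix
$\hat C_n$ has the elements
$$
\langle A_{i_n'}\cdots A_{i_1'}A_{i_1}\cdots A_{i_n}\rangle\;,
$$
as in Sec. 6 of Ref. \cite{Y20}. For a tensor $T$ of rank $n$, with Euclidean norm $|T|$,
and for an operator $B$, put
$$
A[T]=\sum T_{i_1\ldots i_n}A_{i_1}\cdots A_{i_n}\;,\qquad
\|B\|_\rho^2=\langle B^\dagger B\rangle\;.
$$
Note that $\|B'B\|_\rho\leq\|B'\|\,\|B\|_\rho$. Then
\be\label{La}
\La_n(A)\equiv\|\hat C_n\|=\sup_{|T|=1}\|A[T]\|_\rho^2\;,\qquad\La_0=1\;.
\ee
Equation (\ref{norm}) gives $(aN)^n\leq\Tr\hat C_n\leq N^n$.

Suppose that along a sequence of systems with $N\to\infty$ all indices converge,
$\om(\hat C_n)\to\om_n$. It is convenient to use the deficits
\be\label{b}
b_n=n(1-\om_n)\;,\qquad b_0=0\;,
\ee
in terms of which $\La_n=N^{n-b_n+o(1)}$.

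\section{Types of order}

Introduce the notation
$$
B_{nk}=\max\{b_k,\;b_{n+k}-b_n\}\;.
$$
The main result of the paper is the following.

\medskip\noindent
{\bf Theorem.} {\it A real sequence $\om_1,\om_2,\ldots$ is the sequence of limiting
order indices of some systems obeying Eq. (\ref{norm}) if and only if
\be\label{I}
b_n\leq b_{n+1}\;,\qquad b_{n+2}\leq b_n+1\qquad(n\geq0)
\ee
and
\be\label{II}
(k-j)\,b_n\geq(k-n)B_{nj}+(n-j)B_{nk}\qquad(0\leq j<n<k;\ \ j,k\ {\rm even})\;.
\ee
Every such sequence is realized by translation-invariant states of Ising spins on
periodic cubic lattices, of any fixed dimension, whose sides are powers of two.}

\medskip
Each condition (\ref{II}) amounts to four linear inequalities, so the possible sequences
form a convex set. The first entry of $B_{nk}$ expresses the usual logarithmic convexity
of moments. The second entry couples different odd orders, and Sec. 8 shows that it
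cannot be omitted. Necessity is proved in Secs. 5 and 6, and sufficiency in Sec. 7.

\section{Reduction to classical fields}

\subsection{Coinciding sites}

Let $\lambda_n(A)$ be the supremum (\ref{La}) restricted to tensors that vanish unless
all $n$ sites are different, with $\lambda_0=1$. For any uniformly bounded local
operators,
\be\label{coin}
\lambda_n(A)\leq\La_n(A)\lesssim
\max_{0\leq j\leq n}N^{\lfloor(n-j)/2\rfloor}\lambda_j(A)\;.
\ee
To prove the upper bound, split $T$ according to the pattern of coinciding sites.
Consider a pattern with $j$ sites that occur once and $l\leq\lfloor(n-j)/2\rfloor$ sites
that are repeated. The indices belonging to the repeated sites can be fixed in $O(N^l)$
ways. Their operators are bounded and can be moved to the left of the remaining $j$
operators. Summing over the $O(N^l)$ choices by the Cauchy--Schwarz inequality bounds
the contribution of the pattern to $\|A[T]\|_\rho$ by $O(N^{l/2})\lambda_j^{1/2}|T|$.

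If also $\sum_iA_i^2\gtrsim N$, then
\be\label{step}
\La_{n+1}\lesssim N\La_n\lesssim\La_{n+2}\;.
\ee
The first inequality follows in the same way, by fixing the index $i_1$. For the second,
use the tensor $\delta_{ii'}T_{i_1\ldots i_n}$. Its squared norm is $mN|T|^2$, and it
produces the operator $(\sum_iA_i^2)A[T]$.

Equation (\ref{step}) implies $\La_n\lesssim\La_{n+2}/N\lesssim\La_{n+1}$. Together with
Eq. (\ref{coin}), this shows that, when $\sum_iA_i^2\gtrsim N$,
\be\label{equiv}
\La_n(A)\asymp\max_{j\leq n}N^{\lfloor(n-j)/2\rfloor}\lambda_j(A)
\asymp\max_{j\leq n}N^{\lfloor(n-j)/2\rfloor}\La_j(A)\;.
\ee

\subsection{Local noise}

Let $t_x$ be random variables independent of each other and of the state. Let
$X_{x\alpha}(t_x)$ be uniformly bounded Hermitian operators at the site $x$, with
$\E_tX_i=A_i$. Averages of products of the $X_i$ are understood to include $\E_t$. Then
\be\label{noise0}
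\lambda_n(A)\leq\lambda_n(X)\lesssim\max_{j\leq n}\lambda_j(A)\;.
\ee
Indeed, for $T$ supported on different sites we have $A[T]=\E_tX[T]$, and the first
inequality follows by convexity. For the second, write $X=A+D$ and expand. The part of
$X[T]$ in which $l$ given positions carry $D$ is $\sum_ID_IA[T_I]$. Here $I$ lists the
indices at these positions, $D_I$ is the product of their operators, and $T_I$ is the
corresponding slice of $T$. Since $\E_tD_i=0$, the terms $I$ and $I'$ are orthogonal
unless they involve the same set of sites. Each $I$ has $O(1)$ such partners. The squared
norm of the sum is therefore $O(1)\lambda_{n-l}(A)\sum_I|T_I|^2$, as required.

Suppose that $\sum_iX_i^2\gtrsim N$. Combining Eq. (\ref{equiv}) for $X$ with Eq.
(\ref{noise0}) and with Eq. (\ref{coin}) for $A$, we obtain
\be\label{noise}
\La_n(X)\asymp\max_{0\leq j\leq n}N^{\lfloor(n-j)/2\rfloor}\La_j(A)\;.
\ee
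No lower bound on $\sum_iA_i^2$ is needed here.

\subsection{Commuting variables}

Now let $A$ obey Eq. (\ref{norm}). At each site choose a component $\alpha_x$ uniformly
at random, and put
$$
X_{x\alpha}=m\,\delta_{\alpha\alpha_x}A_{x\alpha}\;.
$$
Add one more component, a fair random sign $X_{x0}=\pm1$, for which $A_{x0}=0$. Then
$\E_tX_i=A_i$ and $\sum_iX_i^2\geq N$. Equations (\ref{equiv}) and (\ref{noise}) give
$$
\La_n(X)\asymp\La_n(A)\;.
$$
For each realization of the noise all $X_i$ commute. Their joint spectral distribution,
averaged over the noise, is the law of a real random vector. Thus the norms of a quantum
system agree, up to constant factors, with those of a classical field $X$.

\section{Inequalities between orders}

Conditions (\ref{I}) follow from Eq. (\ref{step}). To prove Eq. (\ref{II}), let $X'$ be an
independent copy of the classical field $X$, and let $q=X\cdot X'$ be their overlap. The
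map $T\mapsto T\cdot X^{\otimes n}$ and its adjoint have equal norms, so that
\be\label{dual}
\La_n=\sup_{|T|=1}\E\,(T\cdot X^{\otimes n})^2
=\sup_{\E g^2\leq1}|\E\,gX^{\otimes n}|^2=\sup_{\E g^2\leq1}\E\,gg'q^n\;.
\ee
Here $T$ and $g=g(X)$ are real, and $g'=g(X')$.

Take a maximizing $T$ and put $f=T\cdot X^{\otimes n}/\sqrt{\La_n}$, so that $\E f^2=1$.
Let $g=f$ where $|f|\geq1/2$ and $g=0$ elsewhere. Then $\E gf\geq3/4$ and $|g|\leq2f^2$.
Consider the moments
$$
I_k=\E\,|g||g'||q|^k\;.
$$
First of all,
\be\label{In}
I_n\geq|\E\,gX^{\otimes n}|^2\geq\La_n(\E gf)^2\geq\frac9{16}\,\La_n\;.
\ee

For even $k$ there are two upper bounds. Equation (\ref{dual}) gives $I_k\leq\La_k$. Also
$I_k\leq4|W|^2$, where $W=\E f^2X^{\otimes k}$. Testing $\La_{n+k}$ on the tensor
$T\otimes W$, and using that $f^2$ is a probability density, we find
$$
\La_{n+k}|W|^2\geq\La_n\,\E f^2(W\cdot X^{\otimes k})^2
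\geq\La_n\left(\E f^2\,W\cdot X^{\otimes k}\right)^2=\La_n|W|^4\;.
$$
Hence $I_k\leq4\La_{n+k}/\La_n$.

The H\"older inequality gives $I_n^{k-j}\leq I_j^{k-n}I_k^{n-j}$. Returning to the
original observables, we obtain, for every state and for even $j<n<k$,
\be\label{finite}
\La_n^{k-j}\lesssim
\min\left\{\La_j,\frac{\La_{n+j}}{\La_n}\right\}^{k-n}
\min\left\{\La_k,\frac{\La_{n+k}}{\La_n}\right\}^{n-j}.
\ee
The two minima are $N^{j-B_{nj}+o(1)}$ and $N^{k-B_{nk}+o(1)}$. Since
$(k-n)j+(n-j)k=(k-j)n$, taking logarithms yields Eq. (\ref{II}).

\section{States with prescribed order}

Let $b_k$ satisfy Eqs. (\ref{I}) and (\ref{II}), and fix an integer $L$. For each
$n=1,\ldots,L$ we construct a weighted state that has the prescribed norm in order $n$
and does not exceed the prescribed norm in any order $k\leq L$. These states are then
mixed.

\subsection{Supporting line}

Fix $n$ and define
$$
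\sigma=\min\left\{\frac12,\;\min_{j<n,\ j\ {\rm even}}\frac{b_n-B_{nj}}{n-j}\right\},
\qquad\delta=b_n-n\sigma\;,\qquad\ell(k)=\delta+k\sigma\;.
$$
Then
\be\label{line}
\ell(n)=b_n\;,\qquad\ell(k)\geq B_{nk}\qquad(k\ {\rm even},\ k\neq n)\;.
\ee
For $k<n$ this holds by the definition of $\sigma$. For $k>n$ we must show that the ratio
$(B_{nk}-b_n)/(k-n)$ is at most $\sigma$. By Eq. (\ref{II}), it is at most each of the
numbers $(b_n-B_{nj})/(n-j)$. It is also at most $1/2$. If $b_n<n/2$, this follows from
the case $j=0$, where $B_{n0}=0$. If $b_n\geq n/2$, it follows from $B_{nk}\leq k/2$,
which is a consequence of Eq. (\ref{I}).

The ratio just considered is nonnegative, so $\sigma\geq0$. Also $\delta=\ell(0)\geq0$.
Put
$$
\nu=\min\{\delta,\sigma\}\quad(n\geq2)\;,\qquad\nu=0\quad(n=1)\;,\qquad
\mu=\nu+2\sigma\leq\frac32\;.
$$
Let $M$ be the largest power of two not exceeding $\min\{N^\mu,N^{3/2}/\ln^2N\}$, and let
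$R=\max\{1,M/N\}$. Thus $M=N^{\mu+o(1)}$. If $\mu\leq1$, and in particular if $n=1$, then
$R=1$.

\subsection{Lattice modes}

We need $M$ real unit vectors $v_1,\ldots,v_M$ on the lattice that are permuted by
translations, form $R$ orthonormal systems, and obey
\be\label{flat}
|v_i(x)|\leq\theta\;,\qquad|v_i\cdot v_j|\leq\theta\quad(i\neq j)\;,\qquad
\theta=4\sqrt{\frac{\ln N}{N}}\;.
\ee
Their number may exceed the number of sites.

Such vectors are provided by the standard device of random convolution \cite{Romberg}.
Since $N$ is a power of two, the group of lattice plane waves $\chi$ has a subgroup $H$ of
order $M/R$. For $r=1,\ldots,R$ set
$$
v^{(r)}(x)=\frac1{\sqrt{N|H|}}\sum_{\chi\in H}\epsilon_\chi^{(r)}\chi(x)\;,
$$
where the fair signs $\epsilon_\chi^{(r)}$ are independent apart from the constraint
$\epsilon_{\bar\chi}^{(r)}=\epsilon_\chi^{(r)}$. The scalar product of $v^{(r)}$ with the
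translate of $v^{(r')}$ by $y$ is
$$
\frac1{|H|}\sum_{\chi\in H}\epsilon_\chi^{(r)}\epsilon_\chi^{(r')}\chi(y)\;.
$$
Hence each $v^{(r)}$ has $|H|$ different translates, which are orthonormal. We take all
these translates as the $v_i$.

The case $r\neq r'$ arises only when $|H|=N$. Each such scalar product, and each value
$v^{(r)}(x)$, is a sum of independent signs whose squared coefficients add up to at most
$2/N$. By the Hoeffding inequality \cite{Hoeffding}, its modulus exceeds $\theta$ with
probability at most $2\exp(-N\theta^2/4)=2N^{-4}$. There are at most $2N^2$ such
quantities, so some choice of signs satisfies Eq. (\ref{flat}). We fix this choice.

Let $F_l$ be the matrix with the $M$ columns $v_i^{\otimes l}$. Then
\be\label{F}
\|F_0\|^2=M\;,\qquad\|F_l\|^2\leq R\quad(l\geq1)\;,\qquad
\|F_l^TF_l-1\|\leq M\theta^3=o(1)\quad(l\geq3)\;.
\ee
The second bound holds because the columns form $R$ orthonormal systems. The third follows
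by summing the off-diagonal elements $(v_i\cdot v_j)^l$ along a row.

\subsection{Sparse field}

Put $s=N^\sigma$ and $p=s/M=N^{-\nu-\sigma+o(1)}$. For large $N$ we have $p\leq1$.
Consider the translation-invariant random field
\be\label{z}
z=\sum_{i=1}^Mu_iv_i\;,\qquad u_i=\frac{\zeta_i\xi_i}{\sqrt s}\;.
\ee
All $\zeta_i$ and $\xi_i$ are independent. The variable $\zeta_i$ equals one with
probability $p$ and zero otherwise. For even $n$, the variable $\xi_i$ is uniform on
$[-1,1]$. For odd $n$, it has the density $(1+Q)/2$ on $[-1,1]$, with a small odd
polynomial $Q$ chosen so that
$$
\E\xi^n\neq0\;,\qquad\E\xi^l=0\qquad(l\ {\rm odd},\ l\leq L,\ l\neq n)\;.
$$
Such a polynomial exists because monomials are linearly independent.

The $l$-th cumulant of $\zeta\xi$ is a polynomial in $p$ of the form $p\,\E\xi^l+O(p^2)$.
Therefore the cumulants $\kappa_l$ of $u_i$ satisfy
\be\label{kappa}
|\kappa_l|\lesssim p\,s^{-l/2}\;,\qquad
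|\kappa_l|\lesssim p^2s^{-l/2}\quad(l\ {\rm odd},\ l\leq L,\ l\neq n)\;.
\ee

We first bound the norm of order $n$ from below. By Eq. (\ref{dual}),
$\La_n(z)\geq|\E z^{\otimes n}|^2$. For odd $n$ all lower odd cumulants vanish, whence
$$
\E z^{\otimes n}=p\,s^{-n/2}\,\E\xi^n\sum_iv_i^{\otimes n}\;.
$$
The last sum has squared norm $(1+o(1))M$, by Eq. (\ref{F}) if $n\geq3$ and by
orthonormality if $n=1$. For even $n$ the $u_i$ are symmetric, so that
$\E(\sum_iu_iy_i)^n\geq\E u^n\sum_iy_i^n$ for all real $y_i$. Applying this twice gives
$$
|\E z^{\otimes n}|^2=\E(z\cdot z')^n\geq\E u^n\sum_i\E(v_i\cdot z')^n\geq M(\E u^n)^2\;.
$$
In both cases $\La_n(z)\gtrsim Mp^2s^{-n}=N^{-\nu-n\sigma+o(1)}$. With the weight
$w=N^{\nu-\delta}\leq1$, this reads
\be\label{low}
w\La_n(z)\geq N^{-b_n+o(1)}\;.
\ee

\subsection{Other orders}

We now prove that
\be\label{up}
w\La_k(z)\leq N^{-b_k+o(1)}\qquad(0\leq k\leq L)\;.
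\ee
The cumulant tensors of $z$ are $\kappa_l\sum_iv_i^{\otimes l}$. Expressing moments through
cumulants \cite{McCullagh}, we write the matrix $\E\,z^{\otimes k}(z^{\otimes k})^T$ as a
sum over the partitions of its $k$ row indices and $k$ column indices. Up to permutations
of the row indices and of the column indices, each term is a tensor product over the
blocks. A block with $l$ row indices and $l'$ column indices gives the factor
$\kappa_{l+l'}F_lF_{l'}^T$.

Let $\bar l=l$ if $l$ is even or $l=n$, and $\bar l=l+1$ otherwise. Put $\gamma_0=0$ and,
for $l\geq1$,
$$
\gamma_l=\begin{cases}1\;,&l\leq2\ {\rm and}\ \mu>1\;,\\
\nu+\bar l\sigma\;,&{\rm otherwise}\;.\end{cases}
$$
Equation (\ref{F}) gives
$$
N^{-\nu-\bar l\sigma}\|F_l\|^2\leq N^{-\gamma_l+o(1)}\qquad(l\geq1)\;.
$$
In the first case of the definition we have used that $n\neq1$, so that $\bar l=2$ and
$N^{-\mu}R\leq N^{-1}$. It follows that every block obeys
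\be\label{block}
\|\kappa_{l+l'}F_lF_{l'}^T\|^2\leq N^{-\gamma_l-\gamma_{l'}+o(1)}\;.
\ee
Indeed, if $l,l'\geq1$, then $\kappa_{l+l'}^2\lesssim(ps^{-l})(ps^{-l'})$, where
$ps^{-l}=N^{-\nu-(l+1)\sigma+o(1)}$. If $l'=0$, the squared norm is at most
$\kappa_l^2M\|F_l\|^2$, and Eq. (\ref{kappa}) gives
$\kappa_l^2M\leq N^{-\nu-\bar l\sigma+o(1)}$. The case $l=0$ is the same.

The bound (\ref{block}) separates rows from columns. To obtain Eq. (\ref{up}) it is
therefore enough to show that
\be\label{sum}
\delta-\nu+\gamma_{l_1}+\dots+\gamma_{l_J}\geq b_k
\ee
whenever $l_1+\dots+l_J=k$ with all $l_r\geq1$.

If $\mu>1$, removing a part of size one or two lowers the left side by one. By Eq.
(\ref{I}) it lowers the right side by at most one. We may thus assume that
$\gamma_{l_r}=\nu+\bar l_r\sigma$ for all parts. If no part is left, Eq. (\ref{sum}) says
that $\delta\geq\nu$, which is true. Otherwise its left side equals
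$$
\ell(\bar l_1+\dots+\bar l_J)+(J-1)\nu\;,
$$
and we apply Eq. (\ref{line}) in three cases.

(i) If $k$ is even, the left side is at least $\ell(k)\geq b_k$.

(ii) If $k$ is odd and some $\bar l_r>l_r$, it is at least
$\ell(k+1)\geq b_{k+1}\geq b_k$.

(iii) If $k$ is odd and all $\bar l_r=l_r$, then $n$ is odd and some part equals $n$. For
$J=1$ both sides are $b_n$. For $J\geq2$ the left side is at least $\ell(k)+\nu$. When
$\nu=\sigma$, this is $\ell(k+1)\geq b_k$. When $\nu=\delta$, it is
$$
\ell(n)+\ell(k-n)\geq b_n+B_{n,k-n}\geq b_k\;.
$$
The only other possibility is $n=1$ with $\delta>0$. Then $\sigma=1/2$, and
$\ell(k)=b_1+(k-1)/2\geq b_k$ by Eq. (\ref{I}).

This proves Eq. (\ref{up}).

\subsection{Ising spins}

By Eqs. (\ref{flat}) and (\ref{kappa}), the cumulant of order $l\geq2$ of $\sqrt N\,z(x)$ is
$O(s^{1-l/2}\ln^{l/2}N)$. Its mean vanishes unless $n=1$. In that case the mean is $O(1)$,
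since $\E z$ is constant in $x$ and $|\E z|^2=\kappa_1^2M\lesssim1$. All moments of
$\sqrt N\,z(x)$ are thus bounded by powers of $\ln N$.

Fix $\tau>0$. Put $h=N^{1/2-\tau}z$ when all components of this vector lie in $[-1,1]$, and
$h=0$ otherwise. By the Markov inequality, the second alternative has a probability that
decays faster than any power of $N$. Since $|z|\leq M$ always, $\La_k(h)$ equals
$N^{k(1-2\tau)}\La_k(z)$ up to an error that also decays faster than any power.

Define the spins $S_x={\rm sgn}(h(x)-t_x)$, with $t_x$ independent and uniform on $[-1,1]$.
Then $\E_tS_x=h(x)$, so that Eq. (\ref{noise}) applies. Equation (\ref{I}) implies
$$
\lfloor(k-j)/2\rfloor+j-b_j\leq k-b_k\qquad(0\leq j\leq k)\;.
$$
Hence Eqs. (\ref{low}) and (\ref{up}) give
$$
w\La_n(S)\geq N^{n-b_n-2n\tau+o(1)}\;,\qquad
w\La_k(S)\leq N^{k-b_k+o(1)}\quad(k\leq L)\;.
$$

Mix the states obtained for $n=1,\ldots,L$, each with its weight $w/L$. Give the remaining
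weight to independent fair spins. For the latter, Eq. (\ref{noise}) with $h=0$ yields
$\La_k\asymp N^{\lfloor k/2\rfloor}\leq N^{k-b_k}$. The norm of a sum of semipositive
matrices lies between the largest of their norms and the sum of their norms. For the
mixture we therefore have
$$
\om_k-2\tau-o(1)\leq\om(\hat C_k)\leq\om_k+o(1)\qquad(1\leq k\leq L)\;.
$$
Finally, take $\tau=1/L$ and let $L$ grow sufficiently slowly with $N$. The resulting states
are translation invariant, and $\om(\hat C_k)\to\om_k$ for every $k$. The theorem is proved.

\section{Examples of order indices}

\subsection{Propagating order}

Suppose that $\om_{n-1}=\om_n=\om_{n+1}$ for an odd $n\geq3$. The line (\ref{line}) must then
be $\ell(k)=(1-\om_n)k$. The two entries of $B_{nk}$ give
$$
\om_k\geq\om_n\qquad{\rm for\ all}\ k\geq n\;.
$$
For instance, the sequence
$$
(b_1,b_2,\ldots)=\tfrac13\,(2,2,3,4,6,6,8,8,\ldots)
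$$
is impossible, since it violates Eq. (\ref{II}) for $(j,n,k)=(2,3,4)$. It does satisfy Eq.
(\ref{I}), and it would satisfy Eq. (\ref{II}) if $B_{nk}$ were replaced by $b_k$.

\subsection{Selected odd orders}

Let $\cal O$ be any set of positive odd integers. Put $b_k=(k+1)/3$ if $k\geq2$ is even or
$k\in\cal O$, and $b_k=(k+2)/3$ for the other odd $k$. Conditions (\ref{I}) hold. So does Eq.
(\ref{II}), because $B_{nk}\leq(k+1)/3$ and $b_n\geq(n+1)/3$. There are thus states with
mid-range order that is enhanced in an arbitrarily prescribed set of odd orders.

\section{Entanglement production}

The partial trace $\hat C_n^{(r)}$ has the quadratic form
$\sum_{I,I'}\|A_IA[\vp]A_{I'}\|_\rho^2$, where $A_I$ and $A_{I'}$ run over all products of
$r-1$ and $n-r$ operators. Let $|\vp|=1$, and move $A[\vp]$ to the right. By Eq.
(\ref{norm}), the resulting sum lies between $(aN)^{n-1}\|A[\vp]\|_\rho^2$ and
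$N^{n-1}\|A[\vp]\|_\rho^2$.

The commutator of $A[\vp]$ with $A_{I'}$ involves only the components of $\vp$ at the sites
of $I'$. The squared norms of the commutator terms therefore add up to $O(N^{n-2})$. Since
$\La_1\geq a/m$, we get $\|\hat C_n^{(r)}\|\asymp N^{n-1}\La_1$, and so
$\|\hat C_n^\otimes\|\asymp\La_1^n$. The rate of entanglement production is then
\be\label{rate}
e_n\equiv\lim_{N\to\infty}\frac{\ep(\hat C_n)}{\log N}=n(\om_n-\om_1)=nb_1-b_n\;.
\ee
Substituting $b_n=n(1-\om_1)-e_n$ into Eqs. (\ref{I}) and (\ref{II}) gives all relations
between the index $\om_1$ and the rates $e_2,e_3,\ldots$

In particular, for each $n\geq2$ the possible pairs $(\om_1,e_n)$ are exactly those with
$0\leq\om_1\leq1$ and
\be\label{range}
\left\lfloor\frac n2\right\rfloor\max\{0,\,1-2\om_1\}\;\leq\;e_n\;\leq\;(n-1)(1-\om_1)\;.
\ee
To see this, note that Eq. (\ref{II}) with $n=1$ and $j=0$ gives $b_k\leq kb_1$ for all $k$.
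Together with Eq. (\ref{I}), this yields $0\leq b_1\leq1$ and
$$
b_1\leq b_k\leq\min\{kb_1,\;\lfloor k/2\rfloor+(k\bmod2)\,b_1\}\qquad(k\geq1)\;,
$$
which is Eq. (\ref{range}). Both bounding sequences satisfy the conditions of the theorem.
For the lower one, $B_{nk}=b_1$ at even $k\geq2$. For the upper one,
$B_{nk}=k\min\{b_1,1/2\}$. The intermediate values are attained by convexity.

Equation (\ref{range}) is the exact form of the rule suggested in Ref. \cite{Y20}. Both
bounds are nonincreasing in $\om_1$, and both vanish at $\om_1=1$. The rule does not hold as
a comparison of individual states. For example, $\om_1=1/2$ is compatible with $e_n=0$, while
the larger index $\om_1=3/4$ is compatible with $e_n=(n-1)/4$.

For $\om_1=0$, Eq. (\ref{range}) forces $e_2=1$ and $\om_2=1/2$. The value $\om_2=0$ found for
disordered spins in Ref. \cite{Y20} results from maximizing over product functions only. We
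now turn to that norm.

\section{Density matrices and disentangled norm}

Consider either the correlation matrices of mutually commuting observables obeying Eq.
(\ref{norm}), or the reduced density matrices $\hat\rho_n$ of $N$ bosons on $N$ sites, with
$\Tr\hat\rho_n=N!/(N-n)!$. Define the deficits (\ref{b}) through the norm $\|\cdot\|_\cD$. In
both cases a sequence occurs if and only if
\be\label{concave}
1\geq b_1-b_0\geq b_2-b_1\geq b_3-b_2\geq\dots\geq0\;.
\ee

Necessity is the classical convexity of moments. For commuting observables, the H\"older
inequality gives $\|\hat C_n\|_\cD=\sup_\vp\langle Y_\vp^n\rangle$, with $Y_\vp=|A[\vp]|^2$.
For bosons, let $Y_\vp$ be the occupation number of the orbital $\vp$. Annihilation operators
commute, so the polarization identity gives
$$
\|\hat\rho_n\|_\cD\asymp\sup_\vp\,\langle Y_\vp(Y_\vp-1)\cdots(Y_\vp-n+1)\rangle
\asymp\sup_\vp\,\langle Y_\vp^n\rangle\;.
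$$
The last step uses $\|\hat\rho_n\|_\cD\geq N^{-n}\Tr\hat\rho_n\gtrsim1$. In both cases
$0\leq Y_\vp\leq N$ and $\sup_\vp\langle Y_\vp\rangle\gtrsim1$. A supremum of logarithmically
convex sequences is logarithmically convex, and Eq. (\ref{concave}) follows.

Conversely, under Eq. (\ref{concave}) each point $(n,b_n)$ lies on a line $\delta+k\sigma$ that
dominates the sequence, with $\delta\geq0$ and $0\leq\sigma\leq1$. It is enough to find states
whose norms of order $k$ are $\asymp N^{k(1-\sigma)}$. They can be mixed with the weights
$N^{-\delta}/L$, as in Sec. 7.5, the remaining weight being given to the state with $\sigma=1$.

For spins, take independent $S_x=\pm1$ with the mean $N^{-\sigma/2}$. The largest modulus of
the mean of $S[\vp]$ is $N^{(1-\sigma)/2}$, and its centered moments are bounded. For bosons,
put $N_0=\lceil N^{1-\sigma}\rceil$ particles into one plane wave and the others singly into
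different plane waves. For occupation numbers $N_q$, the nonzero eigenvalues of $\hat\rho_k$
have the form $k!\prod_q\binom{N_q}{k_q}$, with $\sum_qk_q=k$. They are at most $k!N_0^k$, while
$\sup_\vp\langle Y_\vp^k\rangle\geq N_0^k$. So both norms of $\hat\rho_k$ are $\asymp N_0^k$.

These states also determine the analog of Eq. (\ref{range}) for bosons in the operator norm.
The field operators obey $\sum_x\psi_x\psi_x^\dagger\leq2N$ on states with at most $N$
particles. Splitting off the first index of a tensor, we get
$\|\hat\rho_{n+1}\|\leq2N\|\hat\rho_n\|$. Also
$$
\|\hat\rho_n\|\geq\|\hat\rho_n\|_\cD\gtrsim\|\hat\rho_1\|^n\asymp\|\hat\rho_n^\otimes\|\;.
$$
Hence
\be\label{bose}
0\leq e_n\leq(n-1)(1-\om_1)\;,\qquad0\leq\om_1\leq1\;.
\ee
Every such pair is attained by the mixtures realizing $b_k=b_1+(k-1)\sigma$ for $k\geq1$, with
$0\leq\sigma\leq b_1$.

\section{Conclusion}

The order indices of the correlation matrices of normalized local observables are restricted
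by the inequalities (\ref{I}) and (\ref{II}) and by nothing else. Noncommuting observables allow
no more sequences than translation-invariant states of Ising spins. The classification fixes all
relations between the order indices and the rates of entanglement production, and it replaces
the qualitative rule connecting them by the exact region (\ref{range}).

Two questions are not settled here. For reduced density matrices in the operator norm, we have
found the exact range of the pairs $(\om_1,e_n)$ for bosons, but not the joint range of all
indices for either statistics. Also, the states of Sec. 7 are constructed directly. We have not
determined which sequences occur in equilibrium under short-range interactions.

\end{document}
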